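\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Holomorphic transforms of affine processes without stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the Fourier transform of an affine process on $\R^m_+\times\R^{n-m}$ is holomorphic in a time strip. Belomestny, Kampen and Schoenmakers obtained such a strip for processes which have a limiting distribution and whose jumps have exponential moments of all orders. Assuming one exponential moment, we replace stationarity by a weaker linear-algebraic condition. This condition is also necessary if the time integral of the process is included in the transform and the state independent part of the generator is arbitrary. At frequency $u$ the strip has width at least $c/(1+|u|^2)$, for all initial states, and this order is optimal. With a different change of time we obtain log-affine series which converge on the whole half line, with explicit error bounds, whatever the long time behaviour of the process.
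\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 60J25; secondary 34M05, 91G20.\\
\emph{Keywords.} Affine processes, holomorphic transforms, generalized Riccati equations.

\section{Introduction}

The characteristic function $\widehat p(s,x,u)$ of an affine process is determined by a system of generalized Riccati equations (Duffie, Filipovi\'c and Schachermayer \cite{DFS}). With several factors or state dependent jumps this system can rarely be solved in closed form. The Taylor coefficients of $\widehat p$ at $s=0$ are easy to compute, but the Taylor series usually has a finite radius of convergence. Belomestny, Kampen and Schoenmakers \cite{BKS} rearranged it as
\begin{equation}\label{bks}
\widehat p(s,x,u)=\sum_{k\ge0}q_k(x,u)(1-e^{-\eta s})^k,\qquad 0\le s<\infty,
\end{equation}
and showed that such a representation amounts to holomorphy of $\widehat p$ in a strip around the positive time axis. Their theorem on affine processes \cite[Theorem 7.2]{BKS} gives \eqref{bks} under two hypotheses: the process has a non-degenerate limiting distribution, and the symbol of the generator is entire. The value of $\eta$ provided there depends on $x$. It is of order $|u|^4$ for diffusions and at least $\exp(c|u|^2)$ when there are jumps. Kampen \cite{K} studied related expansions on bounded time intervals. Bayer and Schoenmakers \cite{BS} applied \eqref{bks} to Heston type models, which are not stationary, and took the strip as a hypothesis (their Assumption HE). From the estimates of \cite{BKS} at $s=0$ they proposed $\eta\gtrsim1+|u|^2$ for diffusions and $\eta\gtrsim e^{c|u|}$ for jump processes.

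In this article the jumps need only one exponential moment. Our main result, Theorem~\ref{main}, says that the strip exists as soon as certain \emph{non-random} linear functionals of the process stay bounded. The process itself may be transient, critical or supercritical. The condition is necessary as well, for the joint transform of the process and its time integral, when the state independent part of the generator is allowed to vary. It follows from the stationarity hypothesis of \cite{BKS}, and it holds in the Heston type models of \cite{BS}. Under it, \eqref{bks} is valid for $\eta\ge C(1+|u|^2)$ with $C$ independent of $x$, and the exponent $2$ cannot be lowered. For a large class of diffusions the optimal exponent is $1$. When the condition fails there may be no strip, even for a diffusion. We show that a series on the whole half line exists nevertheless, if $1-e^{-\eta s}$ is replaced by a doubly exponential function of $s$.

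The change of time and the coefficients in \eqref{bks} are taken from \cite{BKS}. The comparison of complex with real Riccati solutions goes back to \cite{DFS} and to Keller-Ressel and Mayerhofer \cite{KM}. In dimension one, branching flows are treated as holomorphic self-maps of a half plane in \cite{GHP}, and the extension of semigroups of such maps to sectors of complex time is studied in \cite{EJ}. Our main tool is Lemma~\ref{rigid}, which adapts the observability Gramian of linear control theory to the Riccati system. It shows that a solution whose real part is close to zero can move quickly only in non-random directions.

Section~\ref{setup} fixes the notation, and Section~\ref{ext} contains the extension theorems. The series are derived in Section~\ref{ser}. Section~\ref{diff} deals with diffusions, and Section~\ref{appl} verifies our condition for several classes of processes. The extension theorems are proved in the Appendix.

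\section{Basic setup}\label{setup}

Let $\X=\R_+^m\times\R^{n-m}$, $I=\{1,\dots,m\}$ and $J=\{m+1,\dots,n\}$. We write $y\cdot z=\sum y_kz_k$, without conjugation, and $e_k$ for the unit vectors. Let $X$ be an affine process on $\X$ with generator
\[
Af(x)=\tfrac12\operatorname{tr}\big(a(x)\nabla^2f(x)\big)+b(x)\cdot\nabla f(x)
+\int\big[f(x+z)-f(x)-z\cdot\nabla f(x)\big]\nu(x,dz),
\]
where $(a,b,\nu)(x)=(a_0,b_0,\nu_0)+\sum_{k=1}^nx_k(a_k,b_k,\nu_k)$. We call $(a_0,b_0,\nu_0)$ the \emph{constant part}. Throughout we assume that for some $\vartheta>0$,
\begin{equation}\label{mom}
\int|z|^2e^{\vartheta|z|}\,\nu_k(dz)<\infty,\qquad 0\le k\le n.
\end{equation}
The admissibility conditions of \cite{DFS} then read as follows. Each $a_k$ is positive semidefinite, each $\nu_k$ is a measure on $\X\setminus\{0\}$, and
\begin{equation}\label{adm}
\begin{aligned}
&a_k=0,\quad\nu_k=0,\quad(b_k)_I=0&&\text{for }k\in J,\\
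&(a_k)_{ll}=0,\quad(b_k)_l\ge\textstyle\int z_l\,\nu_k(dz)&&\text{for }k\in I\cup\{0\},\ l\in I\setminus\{k\}.
\end{aligned}
\end{equation}
Put
\[
R_k(y)=\tfrac12y\cdot a_ky+b_k\cdot y+\int(e^{y\cdot z}-1-y\cdot z)\,\nu_k(dz),\qquad
\Gamma_k=a_k+\int zz^\top\nu_k(dz),
\]
$R=(R_1,\dots,R_n)$, and $M=DR(0)$, so that $M_{kl}=(b_k)_l$. For $\delta\ge0$ define the tube
\[
\T_\delta=\{y\in\C^n:\ \Re y_i\le\delta\ (i\in I),\ \ |\Re y_j|\le\delta\ (j\in J)\},
\]
and let $\delta_0=\min\{1,\vartheta/(4\sqrt n)\}$. The $R_k$ are holomorphic near $\T_{2\delta_0}$ and have bounded second derivatives on it.

By \cite[Theorem 2.7]{DFS}, applied to the affine process $(X,\int X\,dt)$, we have for $u,\lambda\in\R^n$
\[
\widehat p(s,x,u,\lambda):=\E_x\exp\Big(\ii u\cdot X_s+\ii\lambda\cdot\int_0^sX_t\,dt\Big)=\exp\big(\phi(s)+x\cdot\psi(s)\big).
\]
Here $\phi'=R_0(\psi)$, $\phi(0)=0$, and $\psi:[0,\infty)\to\T_0$ is the solution of
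\begin{equation}\label{ric}
y'=R(y)+\ii\lambda
\end{equation}
with $\psi(0)=\ii u$. The characteristic function is $\widehat p(s,x,u)=\widehat p(s,x,u,0)$. We set
\[
K=1+|\psi'(0)|\le C(1+|u|^2+|\lambda|).
\]
The letters $c$ and $C$ denote positive constants which may change from line to line. They never depend on $u$, $\lambda$, $x$ or time.

For $r>0$ and $\kappa\ge0$ consider the simply connected domain
\[
G^\kappa_r=\{t+\sigma:\ t\ge0,\ \sigma\in\C,\ |\sigma|<re^{-\kappa t}\}.
\]
The strip of \cite{BKS} is $G_r:=G_r^0$. If $\psi$ extends holomorphically to $G_r^\kappa$ with values in $\T_{\delta_0}$, then $\phi$ extends too. In that case $\widehat p$ is holomorphic and free of zeros on $G^\kappa_r$ for every $x\in\X$.

\section{Holomorphic extensions of the transform}\label{ext}

We begin with a statement which requires nothing beyond \eqref{mom}. Let $\kappa_0$ be the maximum of $0$ and the real parts of the eigenvalues of $M$.

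\begin{thm}\label{cusp}
For $\kappa>\kappa_0$ and $0<\delta\le\delta_0$ there is $c>0$ such that, for all $u$ and $\lambda$, the function $\psi$ extends holomorphically to $G^\kappa_{c/K}$ with values in $\T_\delta$.
\end{thm}

\begin{proof} See Appendix. \end{proof}

Whether there is a strip at a given frequency is decided by the number
\[
S=S(u,\lambda)=1+\sup_{t\ge0}\ \max_{1\le k\le n}\frac{|\psi_k'(t)|}{1+|\Re\psi_k(t)|}.
\]
It is finite if $\psi$ is bounded, which is the hypothesis of \cite[Theorem 5.4]{BKS}. To state a converse we use, for $1\le k\le n$, the constant part
\begin{equation}\label{test}
a_0=0,\qquad\nu_0=\sum_{j\ge1}\frac{j+1}{2^{j+2}}\,\delta_{je_k},\qquad b_0=\int z\,\nu_0(dz).
\end{equation}
It is admissible, satisfies \eqref{mom} for $\vartheta<\log2$, and gives $R_0(y)=(2-e^{y_k})^{-2}-1$.

\begin{thm}\label{speed}
{\rm(a)} For $0<\delta\le\delta_0$ there is $c>0$ such that, whenever $S<\infty$, the function $\psi$ extends holomorphically to $G_{c/S}$ with values in $\T_\delta$.

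{\rm(b)} Let the constant part be \eqref{test}. If $\widehat p(\cdot,x,u,\lambda)$ extends holomorphically to $G_r^\kappa$ for all $x\in\X$, then
\[
|\psi_k'(t)|\le Cr^{-1}e^{\kappa t}\,(1+|\Re\psi_k(t)|),\qquad t\ge0,
\]
with an absolute constant $C$.
\end{thm}

\begin{proof} See Appendix. \end{proof}

Thus a strip exists for every constant part if and only if $S<\infty$. We now turn this into a condition on the coefficients.

Call an index set $P\supset J$ \emph{closed} if $M_{kl}=0$ for all $k\in P$, $l\notin P$. By \eqref{adm}, $R_P(y)$ then depends on $y_P$ only, so $P$ defines an admissible subsystem of \eqref{ric}. Let $P(k)$ be the smallest closed set containing $k$, and put
\[
\N_k=\{w\in\R^n:\ \Gamma_lM^jw=0\ \text{ for all }l\in P(k),\ 0\le j<n\}.
\]
This subspace is invariant under $M$. If $\Gamma_lw=0$, then $a_lw=0$ and $w\cdot z=0$ for $\nu_l$-almost all $z$, so $R_l(\ii w)=\ii(Mw)_l$. Solving the subsystem $P(k)$ therefore gives
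\begin{equation}\label{det}
\psi_k(t)=\ii\Big(e^{tM}u+\int_0^te^{sM}\lambda\,ds\Big)_k\qquad\text{for }u,\lambda\in\N_k.
\end{equation}
In particular, if $w\in\N_k$, $X_0=e_k$ and the constant part vanishes, then $w\cdot X_t$ equals the non-random number $(e^{tM}w)_k$.

\begin{defi}
The generator satisfies \emph{condition} (B) if
\[
\sup_{t\ge0}\big|(e^{tM}w)_k\big|<\infty\qquad\text{for all }1\le k\le n\text{ and }w\in\N_k.
\]
\end{defi}

For $k\in J$ we have $\N_k=\R^n$, and this part of (B) says that $e^{tM_{JJ}}$, $t\ge0$, is bounded. The following theorem is our main result.

\begin{thm}\label{main}
Fix $(a_k,b_k,\nu_k)$, $1\le k\le n$. The following are equivalent.

$(i)$ Condition {\rm(B)} holds.

$(ii)$ For $0<\delta\le\delta_0$ there is $c>0$ such that, for all $u$ and $\lambda$, the function $\psi$ extends holomorphically to $G_{c/K}$ with values in $\T_\delta$.

$(iii)$ For every admissible constant part with an exponential moment, and all $u$ and $\lambda$, there is $r>0$ such that $\widehat p(\cdot,x,u,\lambda)$ extends holomorphically to $G_r$ for all $x\in\X$.
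\end{thm}

\begin{proof} See Appendix. \end{proof}

\begin{rem}\label{sharp}
Both widths are of optimal order. Theorem~\ref{speed}(b) at $t=0$ gives $r|\psi_k'(0)|\le C$, so the order $1/K$ in $(ii)$ cannot be improved. Note that $|\psi_k'(0)|\ge\frac12u\cdot a_ku$. For $n=1$, $R(y)=\kappa_0y$ with $\kappa_0>0$, $\lambda=0$ and $u\ne0$ we have $\psi(t)=\ii ue^{\kappa_0t}$, and Theorem~\ref{speed}(b) rules out $\kappa<\kappa_0$ in Theorem~\ref{cusp}.
\end{rem}

\begin{rem}
If only $\lambda=0$ is considered in $(iii)$, then (B) is sufficient but not quite necessary, as integrated Brownian motion shows. By \eqref{det} and Theorem~\ref{speed} it is still necessary that the functions in (B) have bounded derivatives. The cases in between are decided by Theorem~\ref{speed}.
\end{rem}

\section{Log-affine representations on the half line}\label{ser}

Let $\lambda=0$ and $f_u(x)=e^{\ii u\cdot x}$. For $\eta>0$ and $0\le\kappa\le\eta/4$ we use the change of time and its inverse
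\[
\tau(s)=1-\exp\Big(-\eta\,\frac{e^{\kappa s}-1}{\kappa}\Big),\qquad
\Phi(\tau)=\frac1\kappa\log\Big(1-\frac\kappa\eta\log(1-\tau)\Big).
\]
For $\kappa=0$ these mean $\tau(s)=1-e^{-\eta s}$ and $\Phi(\tau)=-\eta^{-1}\log(1-\tau)$. Write $[\tau^k]$ for the $k$-th Taylor coefficient at $0$. Put $\beta_0=\ii u$ and
\begin{gather*}
q_k(x,u)=\sum_{j=0}^k\frac{[\tau^k]\Phi^j}{j!}\,A^jf_u(x),\\
(k+1)(\alpha_{k+1},\beta_{k+1})=[\tau^k]\ \Phi'(\tau)\,(R_0,R)\Big(\sum_{j\le k}\beta_j\tau^j\Big).
\end{gather*}
Each coefficient is a polynomial in finitely many derivatives of $R_0,\dots,R_n$ at $\ii u$, up to the factor $f_u(x)$ in $q_k$. For $\kappa=0$ the binomial series gives $q_k=\frac1{k!}\prod_{j<k}(\eta^{-1}A+j)f_u$, the coefficients of \cite{BKS}.

\begin{thm}\label{series}
Let $\kappa>\kappa_0$, or let $\kappa=0$ and assume {\rm(B)}. There is $C_*$ such that for all $u\in\R^n$, $\eta\ge C_*(1+|u|^2)$, $x\in\X$ and $s\ge0$,
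\begin{equation}\label{rep}
\widehat p(s,x,u)=\sum_{k\ge0}q_k(x,u)\tau(s)^k
=\exp\Big(\ii u\cdot x+\sum_{k\ge1}(\alpha_k+x\cdot\beta_k)\tau(s)^k\Big).
\end{equation}
For $k\ge1$, the number $\alpha_k$ and the entries of $\beta_k$ have modulus at most $1$. Hence truncation after $k=N$ changes the exponent by at most
\[
\Big(1+\sum_l|x_l|\Big)\frac{\tau(s)^{N+1}}{1-\tau(s)}.
\]
\end{thm}

\begin{proof}
For $|\tau|<1$ the number $\zeta=-\eta^{-1}\log(1-\tau)$ has real part above $-\eta^{-1}\log2$ and imaginary part of modulus below $\pi/(2\eta)$. So $\zeta=t_0+\sigma$ with $t_0\ge0$ and $|\sigma|<2/\eta$. If $\kappa>0$, define $t$ by $e^{\kappa t}=1+\kappa t_0$. Then
\[
|\Phi(\tau)-t|=\kappa^{-1}|\log(1+\kappa\sigma e^{-\kappa t})|\le2|\sigma|e^{-\kappa t}.
\]
In both cases $\Phi$ maps the unit disc into $G^\kappa_{4/\eta}$. By Theorem~\ref{cusp} or \ref{main}, if $C_*$ is large, then $\psi\circ\Phi$ and $\phi\circ\Phi$ are holomorphic on the unit disc, and $\psi\circ\Phi$ has values in $\T_{\delta_0/2}$. Their Taylor coefficients are $\beta_k$ and $\alpha_k$ by the chain rule.

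Next, $Ae^{y\cdot x}=(R_0(y)+R(y)\cdot\nabla_y)e^{y\cdot x}$. The operator on the right acts on $y$ and commutes with $A$ by \eqref{mom}. Its $j$-th power, evaluated at $y=\ii u$, gives the $j$-th derivative of $e^{\phi(s)+x\cdot\psi(s)}$ at $s=0$. So this derivative is $A^jf_u(x)$, and the $q_k$ are the Taylor coefficients of $\widehat p(\Phi(\cdot),x,u)$. This proves \eqref{rep}.

Carath\'eodory's inequality states that $|[\tau^k]F|\le2(d-\Re F(0))$ for $k\ge1$ if $\Re F\le d$ on the unit disc. It bounds the entries of $\beta_k$ by $\delta_0\le1$. We have $\Re R_0(y)\le R_0(\Re y)\le C$ on $\T_{\delta_0}$, because $R_0$ is nondecreasing in the real variables with index in $I$. Hence the coefficients of $R_0\circ\psi\circ\Phi$ are at most $C(1+|u|^2)$ in modulus. For $d\ge0$ the coefficients of $(1-\tau)^{d-1}$ are at most $2^d$ in modulus, as one sees by splitting off $(1-\tau)^{\lfloor d\rfloor}$. Those of
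\[
\Phi'(\tau)=\eta^{-1}\int_0^\infty e^{-t}(1-\tau)^{t\kappa/\eta-1}dt
\]
are therefore at most $2/\eta$. So $|\alpha_k|\le C(1+|u|^2)/\eta\le1$ for large $C_*$.
\end{proof}

\begin{rem}
If \eqref{bks} holds for all $x$, then $\widehat p$ extends to $\{s:|1-e^{-\eta s}|<1\}$, which contains $G_{(\log2)/\eta}$. For a square root process with constant part \eqref{test}, Remark~\ref{sharp} thus forces $\eta\ge cu^2$, however strong the mean reversion.
\end{rem}

\section{Affine diffusions}\label{diff}

In this section all $\nu_k$ vanish and $\lambda=0$. Since $\psi$ need no longer stay in a tube, the strip can be wider. Let $I_0=\{i\in I:(a_i)_{ii}=0\}$ and $I_1=I\setminus I_0$.

\begin{prop}\label{lin}
Suppose that $e^{tM_{JJ}}$ is bounded for $t\ge0$ and that all eigenvalues of $M_{I_0I_0}$ have negative real part. Then $\phi$ and $\psi$ extend holomorphically to $G_{c/(1+|u|)}$, and \eqref{rep} holds with $\kappa=0$ for $\eta\ge C(1+|u|)$. This order is optimal.
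\end{prop}

\begin{proof}
Let $U=1+|u|$, so that $|\psi_J|\le CU$. Fix $T$ and put $m_j=\max_{[0,T]}|\psi_{I_j}|$. For $i\in I_0$ the matrix $a_i$ is supported on $J\times J$, so variation of constants gives $m_0\le C(U^2+m_1)$.

On $\Re\zeta\le0$ the function $\Lambda(\zeta)=|\zeta|+\frac12\Re\zeta$ is comparable to $|\zeta|$. At $\zeta=|\zeta|e^{\ii\theta}\ne0$ its derivative in the direction $\zeta^2$ is $|\zeta|^2(\cos\theta+\cos^2\theta-\frac12)\le-\frac12|\zeta|^2$. For $i\in I_1$ we have $\psi_i'=\frac12(a_i)_{ii}\psi_i^2+O(U|\psi_i|+U^2+m_1)$, and hence
\[
\Lambda(\psi_i)'\le-c|\psi_i|^2+C(U^2+m_1).
\]
It follows that $m_1^2\le C(U^2+m_1)$. So $m_1\le CU$ and $m_0\le CU^2$, uniformly in $T$.

The vector $(\psi_{I_0}/U^2,\psi_{I_1}/U,\psi_J/U)$ is thus bounded by $C$. It solves a quadratic system with coefficients $O(U)$. Cauchy's existence theorem continues it to a disc of radius $c/U$ about each $t\ge0$, and \eqref{rep} follows as before. For $R(y)=y^2$ the solution $\ii u/(1-\ii us)$ has a pole at distance $1/|u|$ from the origin.
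\end{proof}

The loss of the strip is not caused by jumps alone.

\begin{prop}\label{nostrip}
There are an affine diffusion on $\R_+\times\R^2$ and $x,u$ such that $\widehat p(\cdot,x,u)$ extends holomorphically to no $G_r$. In particular \eqref{bks} fails for every $\eta$.
\end{prop}

\begin{proof}
Take $R_0=0$, $R(y)=(y_1^2+y_2^2,\ y_2+y_3,\ y_3-y_2)$, $x=e_1$ and $u=e_3$. Then $\psi_2(s)=\ii e^s\sin s$ and $\widehat p=\exp(-V'/V)$, where $V$ is the entire solution of
\[
V''=e^{2s}\sin^2(s)\,V,\qquad V(0)=1,\quad V'(0)=0.
\]
Put $d_j=e^{-\pi j/2}$, and normalize $\zeta\mapsto V(\pi j+d_j\zeta)$ so that its Cauchy data at $0$ have norm one. A subsequence converges locally uniformly to a nonzero solution of $V_*''=\zeta^2V_*$. This solution has finite order. If it had no zero, it would equal $e^F$ for a polynomial $F$ with $F''+F'^2=\zeta^2$, and there is no such polynomial. By Hurwitz's theorem $V$ has a zero within $O(d_j)$ of $\pi j$ for infinitely many $j$. These zeros are essential singularities of $\widehat p$.
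\end{proof}

\section{Application to affine processes}\label{appl}

\begin{cor}\label{cases}
Assume \eqref{mom} and one of the following conditions:

{\rm(a)} for each initial state the laws of $X_t$, $t\ge0$, are tight;

{\rm(b)} $e^{tM}$ is bounded for $t\ge0$;

{\rm(c)} $e^{tM_{JJ}}$ is bounded for $t\ge0$, and $(a_i)_{ii}>0$ for all $i\in I$.

\noindent Then {\rm(B)} holds. Consequently $\widehat p(\cdot,x,u)$ is holomorphic and free of zeros on $G_{c/(1+|u|^2)}$, and \eqref{rep} holds with $\tau(s)=1-e^{-\eta s}$ for $\eta\ge C_*(1+|u|^2)$, for all $x\in\X$.
\end{cor}

\begin{proof}
Let $w\in\N_k$ and $w(t)=e^{tM}w$. By \eqref{det}, the law of $w\cdot X_t$ for $X_0=e_k$ is the law for $X_0=0$ shifted by $w_k(t)$. Under (a) these shifts are bounded. Case (b) is immediate. In case (c), $w_J(t)$ is bounded, and for $k\in I$ the equation $a_kw(t)=0$ gives $(a_k)_{kk}w_k(t)=-\sum_{j\in J}(a_k)_{kj}w_j(t)$.
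\end{proof}

Case (a) contains the processes of \cite[Theorem 7.2]{BKS}. Case (c) puts no restriction on the drift of the positive coordinates. It covers the Heston and Bates models, and the Heston model with state dependent exponential jumps in \cite{BS}. So Assumption HE of \cite{BS} is true for these models. For the Heston model itself Proposition~\ref{lin} allows $\eta=C(1+|u|)$.

\section{Appendix}

For a solution $y$ of \eqref{ric} we write $\rho=\Re y$ and $v=y'$, so that $v'=DR(y)v$. Inequalities between vectors are componentwise. Generic constants in the proofs do not depend on the small parameters $\delta$ and $\varepsilon$. It suffices to prove the theorems for small $\delta$.

\subsection*{Auxiliary results}

For $y\in\T_{\delta_0}$ let
\[
Q_k(y)=\bar y\cdot a_ky+\int|e^{y\cdot z}-1|^2\nu_k(dz),\qquad Q=\sum_{k\in I}Q_k.
\]
Direct computation and the Cauchy--Schwarz inequality give
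\begin{gather}
2\Re R_k(y)=R_k(2\Re y)-Q_k(y),\qquad\Re R_k(y)\le R_k(\Re y),\label{id}\\
\nabla R_k(y)-b_k=a_ky+\int z(e^{y\cdot z}-1)\nu_k(dz),\qquad|DR(y)-M|\le C\sqrt{Q(y)}.\label{grad}
\end{gather}
By \eqref{adm} and \eqref{grad}, for real arguments $R_i$, $i\in I$, is nondecreasing in the variables with index in $I\setminus\{i\}$. We also use the Borel--Carath\'eodory inequality: if $F$ is holomorphic and $\Re F\le d$ on $|s-s_0|<2r$, then
\begin{equation}\label{bc}
|F(s_0+\sigma)-F(s_0)|\le2r^{-1}|\sigma|\,(d-\Re F(s_0)),\qquad|\sigma|\le r.
\end{equation}
Parts (b) and (c) of the next lemma are known in essence \cite{DFS,KM}.

\begin{lem}\label{basic}
{\rm(a)} Let $y_0\in\T_0$ and $L\ge1+|R(y_0)+\ii\lambda|+\sqrt{Q(y_0)}$. The solution of \eqref{ric} with $y(0)=y_0$ is holomorphic for $|\sigma|\le c/L$, and there $|y(\sigma)-y_0|\le CL|\sigma|\le\delta_0$.

{\rm(b)} A solution in forward real time cannot explode while it stays in $\T_{\delta_0}$.

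{\rm(c)} Let $\xi:[0,T]\to\T_{\delta_0}\cap\R^n$ solve $\xi'=R(\xi)$. If $\rho_I(0)\le\xi_I(0)$ and $\rho_J(0)=\xi_J(0)$, then $y$ exists on $[0,T]$, and $\rho_I\le\xi_I$, $\rho_J=\xi_J$ there.
\end{lem}

\begin{proof}
(a) By \eqref{grad} and the bound on second derivatives, $|R+\ii\lambda|\le CL$ on the ball of radius $\delta_0$ about $y_0$. Apply Cauchy's existence theorem.

(b) The equation for $y_J$ is linear. By \eqref{adm} and \eqref{grad}, $\Re\partial_iR_i\le C$ and $|\partial_lR_i|\le C$ on $\T_{\delta_0}$ for distinct $i,l\in I$. Integrating $DR$ from $(0,y_J)$ to $y$ gives
\[
\Re(\bar y_I\cdot R_I(y))\le C|y_I|^2+|y_I|\,|R_I(0,y_J)|,
\]
and Gronwall's lemma applies.

(c) We have $\rho_J=\xi_J$, and $\rho_I'\le R_I(\rho)$ by \eqref{id}. Kamke's comparison theorem for quasimonotone systems gives $\rho_I\le\xi_I$ as long as $y$ exists. Now use (b).
\end{proof}

Since $Q_k(\ii u)=-2\Re\psi_k'(0)$, part (a) defines $\psi(\sigma)$ for $|\sigma|\le c/K$, with
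\begin{equation}\label{start}
|\Re\psi(\sigma)|\le CK|\sigma|.
\end{equation}
We denote by $t\mapsto\psi(t+\sigma)$ the solution in real time which starts at $\psi(\sigma)$. Suppose that these solutions stay in $\T_{\delta_0}$ up to time $t$ for all $|\sigma|<r$. Then they depend holomorphically on $\sigma$, and so continue $\psi$ to the disc of radius $r$ about $t$. Two such continuations agree on the intersection of their discs, since they agree on a real interval. By Lemma~\ref{basic}(b), it therefore suffices to bound the real parts of these solutions.

For the next lemma fix $i\in I$ and pass to the subsystem $P(i)$, keeping the same notation. Then $(e^{tM})_{il}>0$ for all $l\in I$ and $t>0$, because $M_{II}$ has nonnegative off-diagonal entries and $l$ can be reached from $i$ through positive ones. Put $\Gamma=\sum_{k\in I}\Gamma_k$. Let $\N$ be the complexification of $\N_i$, that is, the largest $M$-invariant subspace of $\ker\Gamma$. Set
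\[
[w]=\operatorname{dist}(w,\N),\qquad g(y)=\sum_{k\in I}(\nabla R_k(y)-b_k).
\]
The nonnegative forms $\bar w\cdot a_kw$ and $\int|w\cdot z|^2e^{\vartheta|z|}\nu_k(dz)$ vanish on $\N$, so they are at most $C[w]^2$. For $y,\tilde y\in\T_{\delta_0}$ we obtain
\begin{gather}
|g(y)|\le C\sqrt{Q(y)},\qquad
|(DR(y)-M)w|+|(Dg(y)-\Gamma)w|\le C\sqrt{Q(y)}\,[w],\label{small}\\
\big|\sqrt{Q(y)}-\sqrt{Q(\tilde y)}\big|\le C[y-\tilde y].\label{lip}
\end{gather}
Here \eqref{small} follows from \eqref{grad} and the Cauchy--Schwarz inequality, and \eqref{lip} from Minkowski's inequality and $|e^{y\cdot z}-e^{\tilde y\cdot z}|\le e^{\vartheta|z|/2}|(y-\tilde y)\cdot z|$. Also $[Mw]\le C[w]$. So for a solution in $\T_{\delta_0}$, along any line segment in complex time, we have almost everywhere
\begin{equation}\label{en}
\big|[v]'\big|\le C(1+\sqrt Q)[v],\qquad|E'|\le C(1+E)E,\quad\text{where }E=\sqrt{Q(y)}+[v].
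\end{equation}

\begin{lem}\label{rigid}
There are $\delta_1>0$ and $C$, independent of $\lambda$, with the following property. If $0\le\delta\le\delta_1$, if $y:[0,2]\to\T_\delta$ solves the subsystem $P(i)$, and if $\rho_i(2)\ge-\delta$, then
\[
|\rho|+Q(y)+[v]^2\le C\delta\qquad\text{on }[0,2].
\]
\end{lem}

\begin{proof}
We may assume $\delta>0$, since the case $\delta=0$ follows in the limit.

\emph{Step 1.} Suppose that $\rho_l(t)\le-L\delta$ for some $l\in I$, $t\le1$ and $L\ge1$. Let $\xi$ be the real solution with $\xi_l(0)=-L\delta$, $\xi_k(0)=\delta$ for the other $k\in I$, and $\xi_J(0)=\rho_J(t)$. If $L\delta$ is small, then $\xi(s)=e^{sM}\xi(0)+O(L^2\delta^2)$ on $[0,2]$. Since $(e^{sM})_{il}\ge c$ for $1\le s\le2$, Lemma~\ref{basic}(c) gives
\[
\rho_i(2)\le\xi_i(2-t)\le-cL\delta+C\delta+CL^2\delta^2.
\]
For a large fixed $L$ and small $\delta_1$ this contradicts the hypothesis. Hence $|\rho|\le C\delta$ on $[0,1]$. By \eqref{id},
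\begin{equation}\label{rho}
2\rho_k'=R_k(2\rho)-Q_k(y),
\end{equation}
and integration gives $\int_0^1Q(y)\,dt\le C\delta$.

\emph{Step 2.} Let $w$ be the component of $v(0)$ orthogonal to $\N$. By Step 1 and \eqref{en}, $[v]\le C|w|$ on $[0,1]$. Variation of constants and \eqref{small} then give $|v(t)-e^{tM}v(0)|\le C\sqrt\delta\,|w|$ there. As $\Gamma e^{tM}v(0)=\Gamma e^{tM}w$, a second use of \eqref{small} yields
\[
\frac d{dt}g(y)=\Gamma e^{tM}w+O\big((\sqrt\delta+\sqrt{Q(y)})\,|w|\big).
\]
Multiply by $t(1-t)\overline{e^{tM}w}$, integrate over $[0,1]$, and integrate by parts on the left. Using $|g|\le C\sqrt Q$ we get
\[
\int_0^1t(1-t)\,|\Gamma^{1/2}e^{tM}w|^2dt\le C\sqrt\delta\,(|w|+|w|^2).
\]
The form on the left vanishes only on $\N$, so it is at least $c|w|^2$. For small $\delta_1$ it follows that $|w|\le C\sqrt\delta$. Thus $[v]\le C\sqrt\delta$ on $[0,1]$.

\emph{Step 3.} By Steps 1 and 2, $E\le C\sqrt\delta$ at some point of $[0,1]$. For small $\delta_1$, \eqref{en} extends this bound to $[0,2]$. Then \eqref{rho} extends the bound $|\rho|\le C\delta$ to $[0,2]$.
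\end{proof}

\subsection*{Proof of Theorem~\ref{cusp}}

Choose $\kappa'\in(\kappa_0,\kappa)$ and a norm on $\R^n$ for which $\|e^{tM}\|\le e^{\kappa't}$, $t\ge0$. Since $R(\xi)=M\xi+O(|\xi|^2)$, a real solution satisfies $\|\xi(t)\|\le e^{\kappa t}\|\xi(0)\|$ as long as the right side stays below a fixed constant. Take $\xi(0)=\Re\psi(\sigma)$ with $|\sigma|<\varepsilon e^{-\kappa t}/K$. By \eqref{start}, $|\xi|\le C\varepsilon\le\delta$ on $[0,t]$ if $\varepsilon$ is small. By Lemma~\ref{basic}(c), $\psi(\cdot+\sigma)$ stays in $\T_\delta$ up to time $t$. \hfill$\Box$

\subsection*{Proof of Theorem~\ref{speed}}

(a) Let $|\sigma|\le\varepsilon/S$, where $\varepsilon$ is small depending on $\delta$. Note that $K\le CS$. Since $v_J'=M_{JJ}v_J$ and $\rho_J=0$ on the real axis, $|\rho_J(t+\sigma)|\le C\varepsilon<\delta$ for all $t\ge0$.

Suppose that there is a first time $T$ at which $\rho_i(T+\sigma)=\delta$ for some $i\in I$ and some such $\sigma$. By Theorem~\ref{cusp}, $T\ge2$. Pass to the subsystem $P(i)$. Lemma~\ref{rigid} gives $|\rho|+E^2\le C\delta$ at $T+\sigma$. By \eqref{en}, $E\le1$ on the segment from $T+\sigma$ to $T$, so $|DR(\psi)|\le C$ there. On this segment, therefore, $|v|\le C|v(T)|\le CS(1+|\rho(T)|)$. Hence
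\[
|\psi(T+\sigma)-\psi(T)|\le C\varepsilon(1+|\rho(T)|).
\]
As $|\rho(T+\sigma)|\le C\delta$, this implies $|\rho(T)|\le C$. But then $\delta=\rho_i(T+\sigma)\le\rho_i(T)+C\varepsilon\le C\varepsilon$, which is false for small $\varepsilon$.

(b) We suppress $u$ and $\lambda$. For each integer $N\ge1$ the function $e^{\psi_k/N}=\widehat p(\cdot,e_k/N)/\widehat p(\cdot,0)$ extends meromorphically to $G_r^\kappa$. So $F=e^{\psi_k}$ is an $N$-th power for every $N$, and has neither zeros nor poles. The logarithmic derivative of $\widehat p(\cdot,0)$ equals $(2-F)^{-2}-1$ and can only have simple poles. Hence $F/2$ omits the values $0$ and $1$.

Landau's theorem, in the form proved in \cite{H}, states that a holomorphic function $f$ on the unit disc which omits $0$ and $1$ satisfies
\[
|f'(0)|\le2|f(0)|\big(\big|\log|f(0)|\big|+C\big)
\]
with an absolute constant $C$. Apply it to $f(\zeta)=\frac12F(t+re^{-\kappa t}\zeta)$. \hfill$\Box$

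\subsection*{Proof of Theorem~\ref{main}}

$(ii)\Longrightarrow(iii)$: Choose $\delta$ so small that $R_0$ is holomorphic near $\T_\delta$.

\medskip\noindent
$(iii)\Longrightarrow(i)$: Let $w\in\N_k$, $u=0$ and $\lambda=w$. By \eqref{det}, $\Re\psi_k=0$ and $\psi_k'(t)=\ii(e^{tM}w)_k$. This is bounded by Theorem~\ref{speed}(b).

\medskip\noindent
$(i)\Longrightarrow(ii)$: Statement $(ii)$ holds for the subsystem $J$, since $v_J(s)=e^{sM_{JJ}}v_J(0)$ is bounded by $CK$ on $G_1$. We prove it for the subsystems $P=P(i)$, $i\in I$, by induction on their size. From now on all vectors are indexed by $P$. Put
\[
H=\{l\in I:P(l)=P\},\qquad P'=P\setminus H.
\]
The set $P'$ is the union of $J$ and of smaller sets $P(l)$. So it is closed and satisfies $(ii)$. Using this with $\delta_0$, we get from \eqref{bc}
\begin{equation}\label{input}
|v_{P'}|\le CK(1+|\rho_{P'}|)\qquad\text{on }G_{c/K}.
\end{equation}
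Lemma~\ref{rigid} applies to every index in $H$, with the same $\Gamma$ and $\N$.

The matrix $M_{HH}$ is irreducible and has nonnegative off-diagonal entries. By the Perron--Frobenius theorem it has an algebraically simple real eigenvalue $\mu$ with strictly positive right and left eigenvectors $h$ and $\ell$. Normalize them by $\max_lh_l=1$ and $\ell\cdot h=1$. We regard $\C^H$ as a subspace of $\C^P$. It is $M$-invariant because $M_{P'H}=0$. Set
\[
\gamma=\ell\cdot v_H,\qquad\chi(t)=-\ell\cdot\rho_H(t)\ge0\quad(t\ge0).
\]

Fix a small $\delta$ and let $|\sigma|\le\varepsilon/K$, where $\varepsilon$ is small depending on $\delta$. By the induction hypothesis we may assume that $\psi_{P'}(t+\sigma)\in\T_{\delta^2}$ for all $t\ge0$. We have to show that $\rho_l(t+\sigma)\le\delta$ for $l\in H$.

Suppose that $\rho_H\le\pm\delta h$ at some point $t+\sigma$, with equality in the coordinate $l$. By \eqref{id} and the monotonicity of $R_l$, at that point
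\begin{equation}\label{bar}
\partial_t\rho_l\le\pm\mu\delta h_l+C\delta^2.
\end{equation}
We distinguish three cases.

\medskip\noindent\emph{Case 1: $\mu<0$.}
By \eqref{start}, $\rho_H(\sigma)<\delta h$. By \eqref{bar} with the upper sign, this inequality persists for all $t$.

\medskip\noindent\emph{Case 2: $\mu>0$.}
Fix a small $\omega\in(0,\delta_1]$, depending only on the generator, and assume $\delta<\omega/4$. Let
\[
T=\inf\{t\ge2:\ \rho_l(t)\le-\omega\text{ for all }l\in H\}\in[2,\infty].
\]
We claim that
\begin{equation}\label{claim2}
|\psi_l(t+\sigma)-\psi_l(t)|\le C\varepsilon(1+|\rho_l(t)|),\qquad l\in H,\quad0\le t\le T.
\end{equation}
If $T=2$, this follows from Theorem~\ref{cusp} and \eqref{bc}. Let $T>2$. For $2\le t<T$ apply Lemma~\ref{rigid} on $[t-2,t]$, with $\min_{l\in H}|\rho_l(t)|$ in the role of $\delta$. This shows that $|\rho|+Q+[v]^2$ is at most $C\omega$ on $[0,T)$ and at most $C\chi$ on $[2,T)$. On the real axis $\rho_I\le0$ and $\rho_J=0$. So on $[2,T)$, for small $\omega$,
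\[
\chi'\ge-\ell\cdot R_H(\rho)\ge\mu\chi-C|\rho|^2\ge(\mu-C\omega)\chi\ge\tfrac12\mu\chi.
\]
Since $\chi$ is bounded there, $\int_2^T\sqrt\chi\,dt\le C$. Hence $\int_0^T[v]\,dt\le C$.

Let $w(t)$ be the orthogonal projection of $v(t)$ onto $\N$. Then $w'-Mw\in\N$, and $|w'-Mw|\le C[v]$ by \eqref{small}. Variation of constants and condition (B) give $|w_H|\le CK$ on $[0,T)$. Together with $[v]\le C$ and \eqref{input}, this yields $|v|\le CK$. As $Q\le C$, Lemma~\ref{basic}(a) proves \eqref{claim2}.

By \eqref{claim2}, $\rho_l(t+\sigma)\le\frac12\rho_l(t)+C\varepsilon\le\delta$ for $t\le T$. If $T$ is finite, we also get $\rho_H(T+\sigma)<-\delta h$. By \eqref{bar} with the lower sign, this inequality persists after $T$.

\medskip\noindent\emph{Case 3: $\mu=0$.}
Suppose that there is a first time $T$ at which $\rho_l(T+\sigma)=\delta h_l$ for some $l\in H$ and some $|\sigma|\le\varepsilon/K$. By Theorem~\ref{cusp}, $T\ge3$. Put $t_*=T-1$.

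Assume that $\rho_k(t_*+\sigma)\le\frac12\delta h_k$ for some $k\in H$. Compare with the real solution given by $\xi_H(0)=\delta h-\frac12\delta h_ke_k$, $\xi_j(0)=\delta^2$ for $j\in P'\cap I$, and $\xi_J(0)=\rho_J(t_*+\sigma)$. Since $e^Mh=h$, Lemma~\ref{basic}(c) gives
\[
\rho_l(T+\sigma)\le\delta h_l-\tfrac12\delta h_k(e^M)_{lk}+C\delta^2<\delta h_l,
\]
which is impossible. Hence $\ell\cdot\rho_H(t_*+\sigma)\ge\delta/2$. We reach a contradiction, for small $\varepsilon$, by proving
\begin{equation}\label{claim3}
\ell\cdot\rho_H(t_*+\sigma)\le C\varepsilon.
\end{equation}

\medskip\noindent\emph{Case 3a: $\Gamma h\ne0$.}
The subspace $\N\cap\C^H$ is invariant under $M_{HH}$ and does not contain $h$. The spectral projection $w\mapsto(\ell\cdot w)h$ is a polynomial in $M_{HH}$, so $\ell$ annihilates this subspace. Consequently
\[
|\ell\cdot w_H|\le C([w]+|w_{P'}|),\qquad w\in\C^P.
\]
Consider a point of the segment from $t_*$ to $t_*+\sigma$ at which $\ell\cdot\rho_H\ge0$. There $\rho_k\ge0$ for some $k\in H$, and the solution lies in $\T_\delta$ during the preceding two units of real time. Lemma~\ref{rigid} and \eqref{input} give $[v]\le C$ and $|v_{P'}|\le CK$, hence $|\gamma|\le CK$. Since $\ell\cdot\rho_H(t_*)\le0$, integration of $\gamma$ from the last zero of $\ell\cdot\rho_H$ on the segment proves \eqref{claim3}.

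\medskip\noindent\emph{Case 3b: $\Gamma h=0$.}
As $h>0$, \eqref{adm} shows that for every $k\in I\cap P$ the rows of $a_k$ with index in $H$ vanish, and $z_H=0$ for $\nu_k$-almost all $z$. Thus $\C^H\subset\N$, the functions $Q$ and $[\,\cdot\,]$ depend only on the coordinates in $P'$, and
\[
R_H(y)=M_{HH}y_H+R_H(0,y_{P'}),\qquad\gamma=\ell\cdot\big(R_H(0,\psi_{P'})+\ii\lambda_H\big).
\]
So $\gamma$ is holomorphic on $G_{c/K}$. By \eqref{id} and monotonicity, $\Re\gamma\le C$ there, and $\chi'=-\Re\gamma\ge0$ on $[0,\infty)$. From \eqref{bc} we obtain, for $t\ge0$ and $|\sigma|\le\varepsilon/K$,
\begin{equation}\label{gam}
|\gamma'(t)|\le CK(1+\chi'(t)),\qquad|\gamma(t+\sigma)|\le C(1+|\gamma(t)|).
\end{equation}
It suffices to show that
\begin{equation}\label{goal}
|\gamma(t)|\le CK(1+\chi(t)),\qquad t\ge0.
\end{equation}
Indeed, \eqref{gam} and \eqref{goal} give $\ell\cdot\rho_H(t+\sigma)\le-\chi(t)+C\varepsilon(1+\chi(t))\le C\varepsilon$.

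We first use (B) to construct an almost conserved quantity. Suppose that $(Mw)_{P'}=0$ and $\Gamma w=0$. Then $e^{tM}w-w\in\C^H\subset\ker\Gamma$, so $w\in\N$. Moreover,
\[
\ell\cdot(e^{tM}w)_H=\ell\cdot w_H+t\,\ell\cdot(Mw)_H.
\]
Condition (B) forces $\ell\cdot(Mw)_H=0$. By linear algebra there are fixed vectors $p_1$ and $p_2$ such that
\[
\ell\cdot(Mw)_H=p_1\cdot(Mw)_{P'}+p_2\cdot\Gamma w\qquad\text{for all }w\in\C^P.
\]
Put $W=\gamma-p_1\cdot v_{P'}-p_2\cdot g(\psi)$. In $W'$ the linear terms cancel, and \eqref{small} leaves
\begin{equation}\label{W}
|W'|\le C\sqrt Q\,[v].
\end{equation}

Let $\Delta_j$ be the increment of $\chi$ on $[2j-2,2j]$. Call this interval \emph{quiet} if $\Delta_j\le\delta_1\min_k\ell_k$. On a quiet interval consider the solution $\tilde y$ with $\tilde y_{P'}=\psi_{P'}$ and $\tilde y_H(2j-2)=0$. It stays in $\T_0$ by Lemma~\ref{basic}(c). Also $\ell\cdot\tilde y_H'=\gamma$, so $\ell\cdot\Re\tilde y_H(2j)=-\Delta_j$. Apply Lemma~\ref{rigid} to $\tilde y$, with $\Delta_j/\min_k\ell_k$ in the role of $\delta$. Since $\tilde y_{P'}=\psi_{P'}$, we find that $\psi$ satisfies
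\[
|\rho_{P'}|+Q+[v]^2\le C\Delta_j\qquad\text{on }[2j-2,2j].
\]
By \eqref{input}, \eqref{small} and \eqref{W}, we have $|W-\gamma|\le CK$ and $|W'|\le C\Delta_j$ there. Hence, over any run of consecutive quiet intervals, $\gamma$ changes by at most $CK+C\sum\Delta_j$.

The interval $[0,t]$ contains at most $C\chi(t)$ intervals which are not quiet. The rest of it consists of at most $1+C\chi(t)$ maximal runs of quiet intervals and a final piece of length less than $2$. On the final piece and on each interval which is not quiet, \eqref{gam} bounds the change of $\gamma$ by $CK(2+\Delta)$, where $\Delta$ is the increment of $\chi$. Adding these contributions to $|\gamma(0)|\le CK$ gives \eqref{goal}. This completes Case 3 and the induction. \hfill$\Box$

\end{document}
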